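# Asymptotic stability in ℓ² for the discrete Schrödinger equation coupled to a nonlinear oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the discrete Schrödinger equation with a nonlinearity at one site, Kopylova proved asymptotic stability of solitary waves under weighted perturbations, when the linearization has no internal mode or threshold resonance. We allow all small ℓ² perturbations, internal modes and threshold resonances, under a condition weaker than the Fermi golden rule. For the cubic nonlinearity we verify this condition at every frequency, although the order of the resonance is unbounded. Hence every nonzero cubic solitary wave is asymptotically stable. For every power nonlinearity we determine the asymptotically stable waves, up to a countable set of frequencies.

## 1. Introduction

Let $D=-i\partial_t$ and $(H_0\psi)_x=\psi_{x+1}+\psi_{x-1}$. We study
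$$D\psi=H_0\psi+F(\psi_0)\delta_0,\qquad F(z)=a(|z|^2)z,\qquad \psi(t)\in\ell^2(\mathbb Z).\tag{1}$$
Here $a$ is real, continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and $F$ is locally Lipschitz. Solutions of (1) are those of [1] multiplied by $e^{2it}$, so our frequencies exceed those of [1] by 2. Write $\|\cdot\|$ for the $\ell^2$ norm. Solutions are global and conserve
$$M=\|\psi\|^2,\qquad E=\langle H_0\psi,\psi\rangle+G(|\psi_0|^2),\qquad G'=a.$$

Put $m(\xi)=\operatorname{sgn}(\xi)\sqrt{\xi^2-4}$ for $|\xi|\ge2$, and $m(\xi)=-i\sqrt{4-\xi^2}$ on the *band* $(-2,2)$. Let $\zeta(\xi)=(\xi-m(\xi))/2$. Each $I>0$ with $a(I)>0$ gives a solitary wave $e^{i\omega(I)t}\Psi^I$, where
$$\omega(I)=\sqrt{4+a(I)^2},\qquad \Psi^I_x=\sqrt I\,\zeta(\omega(I))^{|x|}.$$
The other nonzero solitary waves have $a(I)<0$. They reduce to these under $\psi_x\mapsto(-1)^x\bar\psi_x$, which replaces $a$ by $-a$.

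We call $\Psi^{I_0}$ **asymptotically stable** if the following holds for every $\varepsilon>0$. Each solution starting sufficiently close to $\Psi^{I_0}$ in $\ell^2$ stays within $\varepsilon$ of the circle $\{e^{i\theta}\Psi^{I_0}\}$, and
$$\psi(t)=e^{i\theta(t)}\Psi^{I_+}+e^{itH_0}\Phi+r(t),\qquad |I_+-I_0|+\|\Phi\|<\varepsilon,\tag{2}$$
where $\dot\theta\to\omega_+:=\omega(I_+)$ and $\|\nabla r\|+\|r\|_{\ell^\infty}\to0$ as $t\to+\infty$. Here $\nabla$ is the difference gradient. The solution **scatters** if also $\|r(t)\|\to0$. Negative times follow by time reversal.

### Previous results

The best result I know for (1) is Kopylova's [1]. It gives scattering, with rate $t^{-1/2}$, for perturbations small in $\ell^1$ with weight $(1+|x|)^2$. It assumes $a'(I_0)\neq0$, and requires that the determinant of the linearization have no zero other than a double zero at the origin.

The continuum model is treated in [2]. Komech, Kopylova and Stuart [3] allow an internal mode in that model, for weighted data and under a second-order Fermi golden rule.

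For lattices with a high-power nonlinearity at every site, $\ell^2$ asymptotic stability is known for small bound states [4,5] and near the anti-continuous limit [6]. Internal modes that do not resonate with the band can destroy it [7,8].

For continuum NLS, damping at arbitrary order is known when a Fermi golden rule is assumed [9]. Particular cases with a second-order resonance or a threshold resonance are settled in, for example, [10,11].

### Results

Fix a wave $\Psi^{I_0}$ and put
$$\omega=\omega(I_0),\quad a_0=a(I_0),\quad \beta=I_0a'(I_0),\quad\alpha=a_0+\beta,\quad\beta_c=a_0\omega^2/4,$$
$$L(\xi)=\begin{pmatrix}m(\omega+\xi)-\alpha&-\beta\\-\beta&\overline{m(\omega-\xi)}-\alpha\end{pmatrix},\qquad\Delta=\det L .$$
The function $\Delta$ is the determinant of [1]. It has at most one positive zero $\mu$ (Lemma 4), which we call the **mode**. This is an internal mode if $|\omega-\mu|>2$ and a threshold resonance if $|\omega-\mu|=2$.

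If there is a mode, define formal series $U=1+\sum_{n\ge1}U_nw^n$ and $W=1+\sum_{n\ge1}W_nw^n$ by $U_1=1$ and
$$m(\omega+n\mu)U_n=[a(I_0UW)U]_n,\qquad \overline{m(\omega-n\mu)}\,W_n=[a(I_0UW)W]_n,\tag{3}$$
where $[\cdot]_n$ is the coefficient of $w^n$. Thus $W_1=(m(\omega+\mu)-\alpha)/\beta\neq0$. For $n\ge2$, (3) reads
$$L(n\mu)(U_n,W_n)^T=(A_n,A_n')^T,\tag{4}$$
where $A_n,A_n'$ are polynomials in the earlier coefficients. This determines $U_n,W_n$ if $a\in C^n$ near $I_0$.

**Condition $(H_N)$.** We have $\beta<\beta_c$, and one of the following holds:

- $N=1$ and there is no mode;
- $N\ge2$, there is a mode, $a\in C^N$ near $I_0$, $|\omega-N\mu|<2$, and $W_N\ne0$.

The requirements of [1] imply $(H_1)$. When $\omega-N\mu$ is the first harmonic in the band, $W_N\neq0$ is the Fermi golden rule condition for this model. We allow any harmonic in the band.

**Theorem 1.** *Under $(H_N)$ the wave is asymptotically stable. Nearby solutions scatter, except possibly when the limiting wave has a mode $\mu_+$ and $(\omega_+-2)/\mu_+$ is an integer smaller than $N/2$.*

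There is no exception if $N=1$, or if $\omega-N\mu$ is the first harmonic in the band.

**Theorem 2.** *For $F(z)=\pm|z|^2z$, every nonzero solitary wave is asymptotically stable. Nearby solutions scatter, except possibly when $|\omega_+|$ belongs to a fixed sequence tending to $2$.*

For the cubic equation, the method of [1] covers only $|\omega|>18/7$. There is a threshold resonance at $|\omega|=18/7$ and an internal mode for $2<|\omega|<18/7$. The order of the first harmonic in the band tends to infinity as $|\omega|\downarrow2$.

**Theorem 3.** *(a) Suppose $a$ is smooth near $I_0$ and there is a mode with $\omega-n\mu\notin[-2,2]$ for all $n\ge1$. Then the wave is not asymptotically stable.*

*(b) Let $a(I)=I^\sigma$ with $\sigma>0$. Outside a countable set of frequencies, the wave is asymptotically stable if and only if $\omega^2>4\sigma$ and case (a) does not occur, and then all nearby solutions scatter. The countable set is empty if $\sigma\le1/\sqrt2$. Case (a) occurs for some $\omega$ if and only if $\sigma>1+\sqrt3$.*

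We obtain no convergence rate, and we do not treat $\beta=\beta_c$.

The proof analyses the time frequencies of the single function $\psi_0(t)$. The a priori bound on its frequencies in the band follows an idea of Komech and Komech [12]. The damping mechanism goes back to Sigal [13], and the use of Kato smoothing for energy-space stability to Mizumachi [14]. We also use a double Duhamel argument as in Tao [15]. The main new steps are Proposition 6 and the algebraic argument of Section 5.

## 2. Preliminaries

**Lemma 4.** *There is at most one mode. If $|\omega-\mu|>2$, it is a simple zero of $\Delta$. If $\beta\ne\beta_c$, the zero of $\Delta$ at $0$ has order exactly two.*

*Proof.* Put $p(\xi)=m(\omega+\xi)-a_0$. The function $1/(m(\xi)-a_0)$ is the Green function at the origin of $H_0+a_0\delta_0$, whose only eigenvalue is $\omega$. It therefore equals
$$\frac{c}{\xi-\omega}+\int_{-2}^2\frac{d\varrho(\lambda)}{\xi-\lambda},\qquad d\varrho=\frac{\sqrt{4-\lambda^2}}{\pi(\omega^2-\lambda^2)}\,d\lambda .$$
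For $\xi>0$ with $|\omega-\xi|\ge2$ we get
$$\Delta(\xi)=p(\xi)p(-\xi)(1-\beta g(\xi)),\qquad g(\xi):=\frac1{p(\xi)}+\frac1{p(-\xi)}=\int_{-2}^2\frac{2(\omega-\lambda)\,d\varrho}{(\omega-\lambda)^2-\xi^2}.\tag{5}$$
The function $g$ is positive on $[0,\omega-2]$ and negative on $[\omega+2,\infty)$, with $g'>0$ inside both intervals. Also $g(0)=-m''(\omega)/m'(\omega)^2=1/\beta_c$.

If $|\omega-\xi|<2$, then $\operatorname{Im}\Delta(\xi)=0$ forces $\beta=p(\xi)>0$, and hence $\Delta(\xi)=-\beta^2\neq0$. ∎

By (5), waves near one satisfying $(H_N)$ have either no mode or a mode near $\mu$. They therefore satisfy $(H_1)$ or $(H_N)$. If $\beta>\beta_c$, then $\beta g(i\lambda)=1$ for some $\lambda>0$. This is a real eigenvalue, which [1] excludes.

**Lemma 5.** *If $\beta<\beta_c$, the wave is orbitally stable for $t\in\mathbb R$, and $(E-2M)(\Psi^I)$ is strictly increasing near $I_0$.*

*Proof.* For $\Omega>2$ put $I=|\psi_0|^2$ and $\psi^\perp=\psi-\psi_0\zeta(\Omega)^{|x|}$. Since $(\Omega-H_0)\zeta(\Omega)^{|x|}=m(\Omega)\delta_0$,
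$$\Omega M-E=m(\Omega)I-G(I)+\langle(\Omega-H_0)\psi^\perp,\psi^\perp\rangle .$$
Let $M_0=I_0m'(\omega)$ and $E_0$ be the mass and energy of the wave. For $I$ near $I_0$ define $\Omega=\Omega(I)$ by $Im'(\Omega)=M_0$, and put $P(I)=m(\Omega)I-G(I)-\Omega M_0+E_0$. Then
$$P(I)+(\Omega-2)\|\psi^\perp\|^2\le\Omega(M-M_0)-(E-E_0).$$
We have $P'=m(\Omega)-a(I)$. So $P(I_0)=P'(I_0)=0$ and $P''(I_0)=(\beta_c-\beta)/I_0>0$. Conservation and continuity in time give orbital stability.

Along the wave family $dE=\omega\,dM$, and at $I_0$ we have $dM/dI=m'(\omega)(1-\beta/\beta_c)>0$. This gives the second assertion. ∎

### The scalar equations

Let $\psi^\circ$ be the restriction of $\psi$ to $\mathbb Z\setminus\{0\}$, and let $H$ be the corresponding compression of $H_0$. With $z=\psi_0$ and $\varphi=\delta_1+\delta_{-1}$,
$$D\psi^\circ=H\psi^\circ+z\varphi,\qquad Dz=\langle\psi^\circ,\varphi\rangle+F(z).\tag{6}$$
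The spectrum of $H$ is $[-2,2]$ and is absolutely continuous. The spectral measure of $\varphi$ is $\pi^{-1}\sqrt{4-\lambda^2}\,d\lambda$. Hence $K(t)=\langle e^{itH}\varphi,\varphi\rangle=O(\langle t\rangle^{-3/2})$, and Plancherel's theorem gives
$$\|\langle e^{itH}f,\varphi\rangle\|_{L^2_t}\le2\|f\|,\qquad\Big\|\int e^{-itH}\varphi\,h(t)\,dt\Big\|\le2\|h\|_{L^2}.\tag{7}$$
Since $\langle(\xi-i0-H)^{-1}\varphi,\varphi\rangle=\xi-m(\xi)$, the multipliers $m$ and $\bar m$ act on bounded $C^1$ functions by
$$m(D)z=Dz-i\int_0^\infty K(s)z(t-s)\,ds,\qquad \bar m(D)z=Dz+i\int_{-\infty}^0K(s)z(t-s)\,ds.$$

Suppose $\psi$ stays within $\varepsilon$ of the circle of the wave. Apply Duhamel's formula to $\psi^\circ$ from time $T$. Let $T\to\pm\infty$ along sequences for which $e^{-iTH}\psi^\circ(T)\rightharpoonup f_\pm$. The circle is compact and $e^{-iTH}\rightharpoonup0$, so $\|f_\pm\|\le\varepsilon$. With $h_\pm=\langle e^{itH}f_\pm,\varphi\rangle$ we obtain, on all of $\mathbb R$,
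$$m(D)z=F(z)+h_-,\qquad\bar m(D)z=F(z)+h_+,\qquad\|h_\pm\|_{L^2}\le2\varepsilon.\tag{8}$$

For $q\in\{2,4\}$, call $z\in C^1(\mathbb R)$ a **$(\delta,q)$-solution** if
$$\big\||z|^2-I_0\big\|_{L^\infty}+\|(D-\omega)z\|_{L^\infty}+\|m(D)z-F(z)\|_{L^q}+\|\bar m(D)z-F(z)\|_{L^q}\le\delta .$$
By Lemma 5, (6) and (8), data close to the wave give $(\delta,2)$-solutions with $\delta$ as small as we wish. Since $m-\bar m\neq0$ on the band, every $(\delta,q)$-solution satisfies
$$\|B(D)z\|_{L^q}\le C_B\delta\qquad\text{for }B\in C_c^\infty(-2,2).\tag{9}$$

## 3. The decay estimate

Assume $(H_N)$. Fix a real even $\chi\in C_c^\infty(-1,1)$ equal to 1 on $[-\frac12,\frac12]$, and set
$$\Pi_n^\kappa(\xi)=\chi\big((\xi-n\mu)/\kappa\big),\qquad Q_k^\kappa=1-\sum_{|n|<k}\Pi_n^\kappa .$$
The same letters denote the corresponding Fourier multipliers. If $N=1$, only $n=0$ is used.

Call $\pm2-\omega$ the *edges*. Fix $\kappa_0$ so small that the intervals $|\xi-n\mu|\le2\kappa_0$, $|n|\le N$, are disjoint and contain no edge, except possibly as a centre. We omit the superscript when $\kappa=\kappa_0$.

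For a $(\delta,q)$-solution with small $\delta$, put
$$u=e^{-i\omega t}z,\qquad u_0=\Pi_0u=e^{\rho+i\vartheta},\qquad\nu=\dot\vartheta,\qquad Y=|u-u_0|+|\dot\rho|+|\dot\nu|.$$
Since $|\dot u|\le\delta$, the functions $\nu$, $Y$, $Q_k^\kappa u$ and $\Pi_n^\kappa u$ ($n\ne0$) are $O(\delta)$ in $L^\infty$ for fixed $\kappa$.

**Proposition 6.** *If $\delta$ is small enough, then $Y\in L^{qN}(\mathbb R)$, and $Q_ku\in L^{qN/k}(\mathbb R)$ for $1\le k\le N$.*

For the proof, rescale so that $I_0=1$, and modify $a$ away from 1 so that $F\in C_c^N(\mathbb C)$.

### 3.1. Orders of magnitude

Consider a sequence of $(\delta_j,q)$-solutions with $\delta_j\to0$, and any numbers $R_j\ge1$. We suppress the index $j$. For $k\ge0$ put
$$\|f\|_k=\|f\|_{L^{qN/k}(\langle t/R\rangle^{-5/4}dt)},$$
so that $\|\cdot\|_0$ is the supremum norm. These quantities are finite for bounded $f$.

A sequence of functions $f(t,s)$ belongs to $O_k$ if $\|f(\cdot,s)\|_k\le C\langle s\rangle^C$, with $C$ independent of $j$. It belongs to $o_k$ if the bound is $c_j\langle s\rangle^C$ with $c_j\to0$. Functions of $t$ alone are included.

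**Claim.** *If $\|Y\|_1\le1$ for all $j$, then $Y\in o_1$, and $Q_ku\in O_k$ for $1\le k\le N$.*

The Claim implies the proposition. Suppose that $\|Y\|_{L^{qN}(\mathbb R)}>1$ along a sequence with $\delta_j\to0$. At $R=1$ we have $\|Y\|_1=O(\delta_j)$. By continuity and monotone convergence we can choose $R_j$ with $\|Y\|_1=1$, which contradicts the Claim. So $\|Y\|_{L^{qN}(\mathbb R)}\le1$ for small $\delta$. If $Q_ku\notin L^{qN/k}(\mathbb R)$ along a sequence, choose $R_j$ with $\|Q_ku\|_k\ge j$. This again contradicts the Claim.

We use three rules.

**(R1)** By Hölder's inequality, $O_kO_l\subset O_{k+l}$ and $O_ko_l\subset o_{k+l}$. If $0<k<l$, both $o_0\cap O_l$ and $O_0\cap o_l$ lie in $o_k$.

**(R2)** For $k\le N$, the classes $O_k$ and $o_k$ are preserved by the shift $f(t)\mapsto f(t+s)$ and by integration over $[0,s]$. They are also preserved by integration in $s$ against kernels that are bounded and rapidly decreasing in $s$, uniformly in $t,j$. This follows from Peetre's and Minkowski's inequalities.

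**(R3)** For $k\le N$, convolution with $\langle t\rangle^{-5/4}$ is bounded in $\|\cdot\|_k$, uniformly in $R\geq1$.

By interpolation with $L^\infty$, it suffices to prove (R3) for the exponent 2. On unweighted $L^2$ the relevant kernel is
$$\langle t-t'\rangle^{-5/4}\langle t/R\rangle^{-5/8}\langle t'/R\rangle^{5/8}.$$
Where $|t'|\le2\max(|t|,R)$, Young's inequality applies. The remaining part has squared Hilbert–Schmidt norm at most
$$CR\int_{2R}^\infty (t')^{-5/2}(t'/R)^{5/4}\,dt'\le CR^{-1/2}.$$

From now on assume $\|Y\|_1\le1$.

### 3.2. The frozen equation

For a function $f$ of time set
$$f^\sharp(t,s)=\frac{f(t+s)}{u_0(t)e^{i\nu(t)s}},\qquad v=u^\sharp-1 .$$
Then $(B(D)f)^\sharp=B(D_s+\nu(t))f^\sharp$. Moreover
$$u_0^\sharp=\exp\int_0^s\big(\dot\rho(t+s')+i(s-s')\dot\nu(t+s')\big)\,ds'.\tag{10}$$
Hence $v\in O_1$. Also $v$ is bounded and $|v|\le C\delta\langle s\rangle$, so $v\in o_0$.

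Write
$$F(u)^\sharp=a(e^{2\rho(t)}|1+v|^2)(1+v)=a_t+\alpha_tv+\beta_t\bar v+\mathcal N .$$
The Taylor coefficients in $(v,\bar v)$ are real and converge, uniformly in $t$, to their values at $\rho=0$. For $k\le N$, the remainder after degree $k$ is at most $C\varpi(|v|)|v|^k$, where $\varpi$ is a modulus of continuity. Since $\varpi(|v|)\le C\varpi(\delta)\langle s\rangle$, this remainder lies in $o_k$. In particular $\mathcal N\in o_1$.

The kernel of $m(D)$ decays too slowly for (R2), so we smooth the symbol. Put
$$m^\eta(\xi)=m(\xi)\big(1-\chi((\xi^2-4)/\eta)\big).$$
We need an elementary fact. Suppose $B$ is continuous, compactly supported and smooth off a finite set $\Sigma$, and that
$$|B^{(l)}(\xi)|\le C\operatorname{dist}(\xi,\Sigma)^{1/2-l},\qquad l=1,2.\tag{11}$$
Then its kernel is $O(|s|^{-3/2})$. To see this, integrate by parts once, and once more where $\operatorname{dist}(\xi,\Sigma)>1/|s|$.

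On compact sets, $m$ and $m^\eta$ satisfy (11) uniformly in $\eta$. So each of the two pieces of $m^\eta-m$, near $2$ and near $-2$, has kernel bounded by
$$C\min(\eta^{3/2},|s|^{-3/2})\le C\eta^{1/4}\langle s\rangle^{-5/4}.\tag{12}$$

Let $f=(m^\eta-m)(\omega+D)u$ and $h=m(\omega+D)u-F(u)$. Then $h\in O_0\cap o_N$, so $h\in o_k$ for $1\le k\le N$. Let $L_t^\eta$ be $L$ with $m,\omega,\alpha,\beta$ replaced by $m^\eta,\omega+\nu(t),\alpha_t,\beta_t$. Writing $\vec v=(v,\bar v)^T$, and similarly for other functions, we have the exact equation
$$L_t^\eta(D_s)\vec v=c_t(1,1)^T+\vec{\mathcal N}+\vec{h^\sharp}+\vec{f^\sharp},\qquad c_t=a_t-m(\omega+\nu(t))\in\mathbb R.\tag{13}$$
We always let $j\to\infty$ with $\eta$ small and fixed.

### 3.3. Frequency zero

We show that
$$\dot\rho,\ \dot\nu\in o_1 .\tag{14}$$
By (10), $\dot\rho=\partial_s\operatorname{Re}u_0^\sharp|_{s=0}$ and $\dot\nu=\partial_s^2\operatorname{Im}u_0^\sharp|_{s=0}$. Also $u_0^\sharp-1=\Pi_0(D_s+\nu)v$, and dropping $\nu$ from this multiplier changes the two derivatives by $o_1$. So it suffices to show that $B_l(D_s)\vec v|_{s=0}\in o_1$ for the row symbols
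$$B_1=\xi\,\Pi_0(\xi)\,(1,1),\qquad B_2=\xi^2\,\Pi_0(\xi)\,(1,-1).$$
With $p_\pm=p(\pm\xi)$,
$$B_1L^{-1}=\frac{\xi\,\Pi_0}{\Delta}(p_-,\,p_+),\qquad B_2L^{-1}=\frac{\xi^2\,\Pi_0}{\Delta}(p_--2\beta,\ 2\beta-p_+).$$
By Lemma 4 both symbols belong to $C_c^\infty$. At $\xi=0$ both annihilate $(1,1)^T$.

Apply them to (13). The constant term disappears. So does $\vec{f^\sharp}$, whose spectrum lies outside their support. The terms $\mathcal N$ and $h^\sharp$ contribute $o_1$. Finally, $B_lL^{-1}(L-L_t^\eta)\to0$ in $C_c^\infty$ uniformly in $t$, so this difference also contributes $o_1$. This proves (14), and by (10) it gives $u_0^\sharp-1\in o_1$.

### 3.4. Inversion away from the zeros

Let $Q$ be smooth, even, equal to 1 near infinity, and zero near the real zeros of $\Delta$. Assume that near each edge $Q$ is identically 0 or identically 1. For small $\eta$ and large $j$, define
$$T_t^\eta(\xi)=Q(\xi+\nu(t))\,(1,0)\,L_t^\eta(\xi)^{-1}.$$
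At infinity this is $(\xi+i)^{-1}(1,0)$ plus a symbol of order $-2$. For fixed $\eta$, its kernel is therefore bounded and rapidly decreasing, uniformly in $t,j$.

The determinant of $L_t^\eta$ is bounded below on the support of $T_t^\eta$. So on compact sets $T_t^\eta$ satisfies (11) uniformly in $\eta,t,j$, with $\Sigma$ the set where $|\omega+\nu(t)\pm\xi|=2$. Its kernel is thus also bounded by $C\langle s\rangle^{-3/2}$, with $C$ independent of $\eta$.

Apply $T_t^\eta(D_s)$ to (13) and set $s=0$. For $1\le k\le N$ we obtain
$$Qu=u_0\,T_t^\eta(D_s)\vec{\mathcal N}\big|_{s=0}+o_k+\mathcal E,\qquad\|\mathcal E\|_k\le C\eta^{1/4}\|Qu\|_k .\tag{15}$$
Here $\mathcal E$ is the contribution of $f$. To bound it, split $f$ according to the two edges. If $Q=0$ near an edge, that piece and its conjugate are annihilated, because $Q$ is even. If $Q=1$ near an edge, we may replace $u$ by $Qu$ in that piece. Then (12) and two applications of (R3) give the bound.

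Taking $k=1$ and absorbing $\mathcal E$ gives $Qu\in o_1$. If $N=1$, take $Q=Q_1$. Together with (14), this proves the Claim in that case.

### 3.5. The first harmonic

Let $N\ge2$. We have shown that $Q_2^\kappa u\in o_1$ for every $\kappa\le\kappa_0$. Hence $B(D)u\in o_1$ for every $B\in C_c^\infty$ vanishing near $0,\pm\mu$. In particular, for $|n|\le1$, $\Pi_n^\kappa u$ is independent of $\kappa$ modulo $o_1$.

We have $\Pi_{\pm1}u=\Pi_{\pm1}Q_1u\in O_1$, and
$$(D\mp\mu)\Pi_{\pm1}u=(D\mp\mu)\Pi_{\pm1}^\kappa\Pi_{\pm1}u+o_1 .$$
The kernel of $(D\mp\mu)\Pi_{\pm1}^\kappa$ is at most $C\kappa^{3/4}\langle s\rangle^{-5/4}$. Since $\kappa$ is arbitrary, (R3) gives $(D\mp\mu)\Pi_{\pm1}u\in o_1$.

Put $b=\Pi_1u/u_0$ and $\tilde b=\overline{\Pi_{-1}u/u_0}$. Integrating in time, and using $u_0(t+s)-u_0(t)\in o_0$, we get
$$b(t+s)=e^{i\mu s}b(t)+o_1,\qquad v=b(t)e^{i\mu s}+\overline{\tilde b(t)e^{i\mu s}}+o_1 .\tag{16}$$
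Apply $\Pi_1(D_s)$ to the first row of (13). Both edges are negative, so $f^\sharp$ is annihilated. We find $(m(\omega+\mu)-\alpha)b-\beta\tilde b\in o_1$, that is, $\tilde b=W_1b+o_1$.

### 3.6. Higher harmonics

We prove by induction on $k\le N$ that, for every $\kappa\le\kappa_0$,
$$Q_k^\kappa u=u_0\big(U_kb^k+\overline{W_kb^k}\big)+o_k .\tag{17}$$
The case $k=1$ was just proved. By (16) and (R2), formula (17) implies
$$\Pi_k^\kappa u=u_0U_kb^k+o_k,\qquad\Pi_{-k}^\kappa u=u_0\overline{W_kb^k}+o_k,\qquad Q_{k+1}^\kappa u\in o_k .\tag{18}$$

Let $k\ge2$, and assume (17) for smaller indices. We use (15) with $Q=Q_k^\kappa$. Set $\kappa'=\kappa/(10k)$ and decompose $v=\sum_{|n|<k}v_n+v_*$, where
$$v_0=(\Pi_0^{\kappa'}u)^\sharp-1,\qquad v_n=(\Pi_n^{\kappa'}u)^\sharp\quad(n\ne0),\qquad v_*=(Q_k^{\kappa'}u)^\sharp .$$
All these functions lie in $O_1\cap o_0$, and $v_*\in o_{k-1}$. With $w=b(t)e^{i\mu s}$, the induction hypothesis gives
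$$v_n=U_nw^n+o_n,\qquad\overline{v_{-n}}=W_nw^n+o_n\qquad(0<n<k).$$

Modulo $o_k$, $\mathcal N$ is a sum of monomials of degrees $2,\dots,k$ in these functions and their conjugates. The coefficients are independent of $s$. Monomials containing $v_*$ or $\bar v_*$ lie in $o_k$ by (R1).

Give $v_n$ and $\overline{v_{-n}}$ the *charge* $n$. For large $j$, a factor of charge $n$ has $s$-spectrum within $2\kappa'$ of $n\mu$. Consider a monomial with charges $n_i$.

- If $|\sum n_i|<k$, its spectrum lies within $\kappa/5$ of $\mu\sum n_i$. So $T_t^\eta(D_s)$ annihilates it.
- If $\sum|n_i|>k$, or if $\sum|n_i|=k$ and some $n_i=0$, it lies in $o_k$ by (R1).
- Otherwise all the charges have the same sign and sum to $\pm k$.

By (3) and (4), the monomials of the last kind sum to $A_kw^k+\overline{A_k'w^k}+o_k$.

Let $L^\eta$ be $L$ with $m$ replaced by $m^\eta$, and put $(U_k^\eta,W_k^\eta)^T=L^\eta(k\mu)^{-1}(A_k,A_k')^T$. The matrix $L^\eta(-\xi)$ is $\overline{L^\eta(\xi)}$ with its diagonal entries exchanged. Therefore (15) becomes
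$$Qu=u_0\big(U_k^\eta b^k+\overline{W_k^\eta b^k}\big)+o_k+\mathcal E .$$
Absorbing $\mathcal E$ for one small $\eta$ shows that $\|Qu\|_k$ is bounded. Now let $j\to\infty$ and then $\eta\to0$. Since $(U_k^\eta,W_k^\eta)\to(U_k,W_k)$, we obtain (17).

In particular $Q_ku\in O_k$. The window around $\omega-N\mu$ lies inside the band, so (9) gives $\Pi_{-N}u\in o_N$. By (18),
$$|W_N|\,\|b\|_1^N\to0 .$$
Since $W_N\neq0$, we get $b\in o_1$. With (14), and (17) for $k=1$, this yields $Y\in o_1$. The Claim and Proposition 6 follow. ∎

## 4. Proof of Theorem 1

Apply Proposition 6 to $z=\psi_0$ with $q=2$. In this section $o(1)$ refers to $t\to+\infty$.

**Step 1: the localized part.** The function $Y$ is Lipschitz and lies in $L^{2N}$, so $Y(t)\to0$. Put $\theta=\omega t+\vartheta$. Then, for each $s$,
$$z(t+s)-e^{i\dot\theta(t)s}z(t)\to0 .$$
Hence $B(D)z=B(\dot\theta)z+o(1)$ for every scalar or $\ell^2$-valued symbol $B$ with integrable kernel. The same holds for $F(z)$. Applying $\Pi_0(D-\omega)$ to (8) gives
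$$\dot\theta=\omega(I(t))+o(1),\qquad I(t):=|z(t)|^2 .$$

Choose $B\in C_c^\infty$ equal to 1 near $[-2,2]$ and supported within $\kappa_0/2$ of that interval. Put $\psi_B=B(D)\psi^\circ$ and $z_B=B(D)z$. Then $\psi_B$ is bounded in $\ell^2$, $z_B\to0$, and
$$D\psi_B=H\psi_B+z_B\varphi .\tag{19}$$
The symbol $(1-B(\xi))(\xi-H)^{-1}$ has an integrable kernel, and $(\xi-H)^{-1}\varphi=\zeta(\xi)^{|x|}$. Apply this multiplier to the first equation of (6), and extend $\psi_B$ by zero at the origin. We get
$$\psi(t)=e^{i\theta(t)}\Psi^{I(t)}+\psi_B(t)+o(1)\quad\text{in }\ell^2.\tag{20}$$
In particular, changing $B$ changes $\psi_B$ only by $o(1)$.

We record two integrability properties.

1. $B_1(D)z_B\in L^2$ for every $B_1\in C_c^\infty(-\infty,2)$.
2. $z_B\in L^4$, unless $\omega-2=n\mu$ for an integer $n<N/2$.

Both follow from a partition of unity. Inside the band, use (9). Near the lower edge $Q_N=1$, and $Q_Nu\in L^2$. The same holds near the upper edge, unless that edge equals $-n\mu$ with $n<N$. In that case $Q_n=1$ near it, and $Q_nu\in L^{2N/n}\cap L^\infty$.

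**Step 2: the radiation.** Let $\Lambda\in C[-2,2]$ vanish near 2. Choose $B_1\in C_c^\infty(-\infty,2)$ equal to 1 near its support. By (7), (19) and property 1, $e^{-itH}B_1(D)\psi_B$ converges in $\ell^2$.

The symbol $(1-B_1(\xi))(\xi-H)^{-1}\Lambda(H)\varphi$ has an integrable kernel, and $z_B\to0$. Hence $\Lambda(H)(1-B_1(D))\psi_B\to0$. So $\Lambda(H)e^{-itH}\psi_B$ converges. By uniform approximation, this holds for every continuous $\Lambda$ with $\Lambda(2)=0$.

The operator $2-H$ has dense range, so $e^{-itH}\psi_B$ has a weak limit $\Phi^\circ$. Its norm is small by (20) and Lemma 5. The bounded function $r_1=\psi_B-e^{itH}\Phi^\circ$ satisfies
$$\|\nabla r_1\|^2=\langle(2-H)r_1,r_1\rangle\to0,\qquad\|r_1\|_{\ell^\infty}^2\le2\|r_1\|\,\|\nabla r_1\|\to0 .$$
In particular $\psi_B\rightharpoonup0$. From (20),
$$(E-2M)(\psi)=(E-2M)(\Psi^{I(t)})-\langle(2-H)\Phi^\circ,\Phi^\circ\rangle+o(1).$$
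By Lemma 5, $I(t)$ converges to some $I_+$.

The operators $H\oplus0$ and $H_0$ differ by finite rank. By the Kato–Rosenblum theorem [16], there is $\Phi$ with $\|e^{itH}\Phi^\circ-e^{itH_0}\Phi\|\to0$. This proves (2) and asymptotic stability. Also
$$M(\psi)=M(\Psi^{I_+})+\|\Phi^\circ\|^2+\|r_1(t)\|^2+o(1),$$
so $\|r_1(t)\|$ has a limit.

**Step 3: scattering when $z_B\in L^4(0,\infty)$.** By (19),
$$e^{-itH}r_1(t)=r_1(0)+i\int_0^te^{-isH}\varphi\,z_B(s)\,ds=-i\int_t^\infty e^{-isH}\varphi\,z_B(s)\,ds,$$
where the last integral converges weakly. Pairing the two expressions gives
$$\|r_1(t)\|^2\le o(1)+\int_0^t\!\int_t^\infty|K(s'-s)|\,|z_B(s)|\,|z_B(s')|\,ds'\,ds .$$
The average of the double integral over $0<t<T$ is at most
$$\frac CT\,\|z_B\|_{L^1(0,T)}\,\|z_B\|_{L^4(0,\infty)}\,\big\|s^{-3/2}\min(s,T)\big\|_{L^{4/3}(0,\infty)}\le C'T^{-3/4}\|z_B\|_{L^1(0,T)} .$$
This tends to zero because $z_B\in L^4(0,\infty)$. So the limit of $\|r_1(t)\|$ is zero, and the solution scatters.

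**Step 4: the remaining case.** Suppose $\omega-2=n\mu$ with $n<N/2$, but the limiting wave does not satisfy this relation. For small perturbations, the limiting wave then has either no mode or a nonintegral ratio $(\omega_+-2)/\mu_+$.

Let $\gamma$ be smooth, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Put
$$z_T(t)=\sqrt{I_+}\,e^{i\theta(T)+i\omega_+(t-T)},\qquad\tilde z=z_T+\gamma(t-T)(z-z_T).$$
By (2) and (6), $(z-z_T)(T+\cdot)$ is bounded in $C^1$ and tends to zero in $C^1_{\rm loc}$ as $T\to\infty$.

The function $z_T$ solves both equations in (8) with zero forcing. So the two residuals of $\tilde z$ at time $T+s$ equal $\gamma(s)h_\mp(T+s)$, plus terms that are bounded by $C\langle s\rangle^{-1/2}$ and tend to zero pointwise. Since $h_\pm\in L^2\cap L^\infty$, the residuals tend to zero in $L^4$.

For large $T$, Proposition 6 therefore applies to $\tilde z$ at the wave $\Psi^{I_+}$, with $q=4$. No edge is a harmonic of that wave. After shrinking the support of $B$, the argument for property 2 gives $B(D)\tilde z\in L^4$. Hence $z_B\in L^4(0,\infty)$, and Step 3 applies. ∎

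## 5. The cubic equation

### 5.1. Power nonlinearities

Let $a(I)=I^\sigma$. Then $\beta=\sigma a_0$, so $\beta<\beta_c$ means $\omega^2>4\sigma$. By (5), any mode satisfies $\mu\le\omega-2$. Put
$$y=\frac\mu{\omega-2},\qquad\tau=\frac{\omega-2}{\omega+2},\qquad\mathfrak m(\xi)=\sqrt{(1+\xi)(1+\tau\xi)} .$$
Then $m(\omega+n\mu)=a_0\mathfrak m(ny)$, with the branch inherited from $m$. The harmonic $\omega-n\mu$ is in the band exactly when $1<ny<1/\tau$. Equations (3) become
$$\mathfrak m(ny)U_n=[(UW)^\sigma U]_n,\qquad\overline{\mathfrak m(-ny)}\,W_n=[(UW)^\sigma W]_n .\tag{21}$$
The equation for the mode is
$$\mathfrak g(y,\tau):=\frac1{\mathfrak m(y)-1}-\frac1{1-\mathfrak m(-y)}=\frac1\sigma .\tag{22}$$
By (5), for $0<\tau<1$ the function $\mathfrak g$ is increasing and convex in $y^2$. Its endpoint values are
$$\mathfrak g(0,\tau)=\frac{(1-\tau)^2}{(1+\tau)^2},\qquad\mathfrak g(1,\tau)=\frac1{\sqrt{2+2\tau}-1}-1<\sqrt2 .$$
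So there is no mode if $\sigma\le1/\sqrt2$. In general a mode exists exactly when
$$2\sqrt\sigma<\omega\le\omega_*:=\frac{2(2\sigma+1)^2}{4\sigma+3}.\tag{23}$$

We also consider (22) for $0<y<1$ and $-\frac12\le\tau<1$. There $0<\mathfrak m(y)-1<1-\mathfrak m(-y)$ by concavity, and
$$\partial_\tau\mathfrak m(y)>y/2>-\partial_\tau\mathfrak m(-y)>0 .$$
Hence $\partial_\tau\mathfrak g<0$. Moreover $\mathfrak g(y,1)=0$, and the inequality $\sqrt{1+c}\le1+c/2$ gives $\mathfrak g(y,-\frac12)\ge8$. For $\sigma>1/\sqrt2$, equation (22) therefore defines a unique real-analytic function $\tau(y)\in(-\frac12,1)$ on $(0,1)$. As $y\to0$,
$$\tau(y)\to\tau_0:=\frac{\sqrt\sigma-1}{\sqrt\sigma+1}.$$

### 5.2. Proof of Theorem 2

Let $\sigma=1$. Then $\beta<\beta_c$ always holds, and $(H_1)$ holds for $\omega>18/7$. Suppose $\omega\le18/7$, that is, $\tau\le1/8$. By convexity,
$$3\tau\le\frac{4\tau}{(1+\tau)^2}=\mathfrak g(y,\tau)-\mathfrak g(0,\tau)\le y^2\mathfrak g(1,\tau)\le\sqrt2\,y^2,$$
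so $\tau\le y^2/2$. Put
$$d=\lfloor1/y\rfloor,\qquad J=\tfrac52d(d+1).$$
Then $1/(y\tau)\ge\max(8,2d^3)\ge J$. So every harmonic with $d<n<J$ lies in the band.

We claim that $W_n\ne0$ for one of these $n$. Suppose not. Define
$$P=\sum_{n=0}^dW_nw^n,\qquad\tilde P=\sum_{n=0}^d\mathfrak m(-ny)W_nw^n,\qquad W_0=1 .$$
Let $e=\deg P$. Then $1\le e\le d$, since $W_1\ne0$, and $\deg\tilde P\le e$. Modulo $w^J$ we have $W=P$ and, by (21), $UW^2=\tilde P$. Hence
$$U\equiv\tilde P/P^2,\qquad U^2W\equiv\tilde P^2/P^3\pmod{w^J}.$$
Let $c_n$ and $f_n$ be the Taylor coefficients of these two rational functions. Squaring the first equation of (21) gives
$$f_n^2-(1+ny)(1+n\tau y)\,c_n^2=0\qquad\text{for }0\le n<J.\tag{24}$$

Write $P=\prod_{i=1}^k(1-\lambda_iw)^{e_i}$ with distinct $\lambda_i\ne0$. Both rational functions vanish at infinity. By partial fractions, for all $n\ge0$, each of $c_n$ and $f_n$ is a sum of the $\lambda_i^n$ with coefficients polynomial in $n$. The degrees are at most $2e_i-1$ and $3e_i-1$, respectively.

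The left side of (24) is therefore a sum over $i\le l$ of $(\lambda_i\lambda_l)^n$ times polynomials of degree at most $3e_i+3e_l-2$. It satisfies a monic linear recurrence with constant coefficients, of order at most
$$\sum_{i\le l}(3e_i+3e_l-1)=(k+1)\big(3e-\tfrac k2\big)\le\tfrac52e(e+1)\le J .$$
Its first $J$ terms vanish, so (24) holds for all $n\geq0$.

Choose $T\ge1$ such that the numbers $\lambda_i^T$ generate a torsion-free multiplicative group, and give this group a compatible total order. The sequences $c_{Tn}$ and $f_{Tn}$ are exponential polynomials with bases in the group. They are nonzero, because $c_0=f_0=1$. Comparing the terms with the largest base in (24) gives nonzero polynomials $p_1,p_2$ with
$$p_1(n)^2=(1+Tyn)(1+T\tau yn)\,p_2(n)^2 .$$
Since $\tau\ne1$, the right side has a zero of odd order at $n=-1/(Ty)$. This is a contradiction. So $(H_N)$ holds for some $N<J$, and Theorem 1 gives asymptotic stability.

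At $\omega=18/7$ we can take $N=2$. There $y=1$, $\tau=\frac18$ and $W_1=-\frac12$. If $W_2$ were zero, (21) would give $U_2=\frac34$ and $\mathfrak m(2)=2$, whereas $\mathfrak m(2)^2=\frac{15}4$.

Thus the exception in Theorem 1 can occur only at the limiting frequencies given by $\tau=\tau(1/n)$, $n\ge2$. These frequencies tend to 2. ∎

## 6. Proof of Theorem 3

### Part (a)

Consider
$$\mathcal F(\mu',Z)=m(\omega+\mu'D)Z-F(Z)$$
on $2\pi$-periodic functions $Z$ with real Fourier coefficients $Z_n$. Near $(\mu,\sqrt{I_0})$ this is a smooth map from $\mathbb R\times H^2$ to $H^1$. It preserves reality of the coefficients, because no harmonic meets $[-2,2]$. Also $\mathcal F(\mu',\sqrt{I_0})=0$.

The derivative in $Z$ acts as $-2\beta\ne0$ on constants and as $L(n\mu')$ on $(Z_n,Z_{-n})$. At $\mu'=\mu$ it is Fredholm of index zero, with a one-dimensional kernel. Transversality holds because $\Delta'(\mu)\ne0$. The Crandall–Rabinowitz theorem [17] gives a curve of zeros
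$$Z(s)=\sqrt{I_0}+\epsilon(e^{is}+W_1e^{-is})+o(\epsilon),\qquad\mu'=\mu+o(1).$$
The functions
$$\psi_x(t)=\sum_nZ_n\,\zeta(\omega+n\mu')^{|x|}e^{i(\omega+n\mu')t}$$
solve (1), and their initial data tend to the wave as $\epsilon\to0$. Since $1+W_1=p(\mu)/\beta\ne0$, the modulus $|\psi_0(t)|$ is periodic and nonconstant. This is incompatible with (2).

### Part (b)

Suppose $\omega^2<4\sigma$. Then $dM/d\omega<0$. The Hessian of $\frac12(\omega M-E)$ is the direct sum of $\omega-H_0-(a_0+2\beta)\delta_0$ and $\omega-H_0-a_0\delta_0$. It has one simple negative eigenvalue, its kernel is spanned by the phase direction, and the rest of its spectrum is positive and bounded away from zero. Under these conditions the wave is orbitally unstable [18].

Now suppose $\omega^2>4\sigma$. If there is no mode, Theorem 1 applies. This covers every wave when $\sigma\le1/\sqrt2$. The case $\sigma=1$ is Theorem 2. For the other cases we need a lemma.

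**Lemma 7.** *Let $\sigma>1/\sqrt2$, $\sigma\ne1$, and fix $N\ge2$. The solution of (21) with $\tau=\tau(y)$ has $W_N\ne0$ for all small $y>0$.*

*Proof.* Taylor expansion gives, with $\varsigma=4\tau/(1+\tau)^2$,
$$\mathfrak g(y,\tau)=\mathfrak g(0,\tau)+c(\tau)y^2+O(y^4),\qquad c(\tau)=\tfrac1{16}(1-\tau)^2(2+\varsigma+\varsigma^2)>0 .$$
Hence
$$1-\sigma\mathfrak g(ny,\tau(y))=-\big(\sigma c(\tau_0)+o(1)\big)(n^2-1)y^2 .\tag{25}$$
In particular (21) is solvable up to order $N$ for small $y$.

Work modulo $w^{N+1}$. Let $\partial=w\,d/dw$, and write $U=e^{X+Z}$, $W=e^{X-Z}$ and $\Theta=y\,\partial Z$. Then (21) is equivalent to
$$e^{-X}\mathfrak m(\Theta\pm y\partial)e^X=e^{2\sigma X}.$$
Regard $X$ and $\Theta$ as independent. The coefficient of $w^n$ on the left is a polynomial in the $X_l,\Theta_l$, homogeneous of weight $n$, with coefficients analytic in $(y,\tau)$. The left side equals
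$$\mathfrak m(\Theta)\pm y\big(\mathfrak m'(\Theta)\,\partial X+\tfrac12\mathfrak m''(\Theta)\,\partial\Theta\big)+O(y^2).$$
The half-sum of the two equations determines $X$ recursively, as $X=(2\sigma)^{-1}\log\mathfrak m(\Theta)+O(y^2)$. The half-difference, divided by $y$, then reads
$$\mathcal K(\Theta)\,\partial\Theta+O(y^2)=0,\qquad \mathcal K(\xi)=\frac{\mathfrak m'(\xi)^2}{2\mathfrak m(\xi)}\Big(\frac1\sigma-\frac{(1-\tau)^2}{(1+\tau+2\tau\xi)^2}\Big).$$
At $\tau=\tau_0$ we have $\mathcal K(0)=0$, and $k_1:=\mathcal K'(0)\ne0$ because $\tau_0\ne0$.

The coefficient of $w^n$, divided by $n$, gives
$$C_n\Theta_n+\sum_{0<l<n}\big(\tfrac12k_1+o(1)\big)\Theta_l\Theta_{n-l}+(\text{terms of degree}\ge3)=0,$$
where the higher terms have bounded coefficients. With $p_\pm=\mathfrak m(\pm ny)-1$, eliminating $X_n$ from the linearized equations gives exactly
$$C_n=\frac{-p_+p_-\,\big(1-\sigma\mathfrak g(ny,\tau)\big)}{(ny)^2\big(2\sigma-\frac12(p_++p_-)\big)} .$$
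By (25), $C_n=(k_2+o(1))(n^2-1)y^2$, with $k_2\ne0$ independent of $n$.

Since $W_1\to-1$, we have $\Theta_1\ne0$. Rescale $w$ so that $\Theta_1=y^2$; this does not affect whether $W_N$ vanishes. Induction gives $\Theta_n=(\gamma_n+o(1))y^2$, where
$$\gamma_1=1,\qquad(n^2-1)\gamma_n=-\frac{k_1}{2k_2}\sum_{0<l<n}\gamma_l\gamma_{n-l}.$$
So $\gamma_n$ is a positive multiple of $(-k_1/k_2)^{n-1}$. Finally $X=O(y^2)$ and $Z_n=\Theta_n/(ny)$. Hence $W_N=-\gamma_Ny/N+o(y)\ne0$. ∎

We now finish part (b). By Cramer's rule in (4), $W_N$ vanishes exactly when
$$\Gamma_N=\big((\mathfrak m(Ny)-1-\sigma)A_N'+\sigma A_N\big)/a_0$$
does. This is a rational function of the numbers $\mathfrak m(ny)$ with $-N<n\le N$. Along $\tau=\tau(y)$, these numbers are real-analytic on $0<y<1/(N-1)$. By (25) and Lemma 7, $\Gamma_N$ is meromorphic there and not identically zero. It therefore has only countably many zeros.

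Discard these zeros for all $N$. Discard also the countably many $y$ with $ny=1$ or $ny\tau(y)=1$ for some integer $n$. Each $y$ corresponds to at most one frequency.

For a remaining wave with a mode, let $N=\lceil1/y\rceil$. If $Ny\tau<1$, then $\omega-N\mu$ is the first harmonic in the band and $W_N\ne0$. Theorem 1 gives asymptotic stability and scattering. If $Ny\tau>1$, no harmonic meets $[-2,2]$, and part (a) applies.

Finally, $\omega_*\le6$ exactly when $\sigma\le1+\sqrt3$. In that case every mode has $\mu\le4$, so some harmonic meets $[-2,2]$. If $\omega_*>6$, then for $\omega$ slightly below $\omega_*$ we have $\omega-\mu>2$ and $\omega-2\mu<-2$, which is case (a). ∎
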